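\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\u{\mathfrak{u}}
\def\M{\mathfrak{M}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\N{\mathcal{N}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\Sol{\mathcal{S}}
\def\EE{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\BB{\mathbb{B}}
\def\VSS{\mathbb{VSS}}
\def\vv{\langle v\rangle}

\begin{document}

\title[Knudsen layer equation]{The Knudsen layer equation with Maxwell reflection for all cutoff kernels: a short proof by rank-one reduction}
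\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear theory of the Knudsen layer equation stated by Jiang, Luo and Wu, for all cutoff kernels $-3<\gamma\le1$, all accommodation coefficients $0\le\alpha_*\le1$ and all walls with $T_w<2T$. The $(x,v)$-mixed weight enters as a small perturbation of a coercive operator, and the nondissipative diffuse reflection enters as one scalar unknown.

The result differs from their statement in two respects. For $\gamma<0$ their estimate is false, and we prove it with additional polynomial weights on the data. Uniqueness and the count of four solvability conditions are proved for every wall and all but finitely many $\alpha_*$, and for all $\alpha_*$ in an explicit range of walls, but not for all parameters. We show that the remaining cases do not follow from the kernel bound and the $H$-theorem.
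\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The description of the problem}

A rarefied gas forms a kinetic layer along a solid wall. The linearized profile of this layer solves, for $(x,v)\in\R_+\times\R^3$,
\begin{equation}\tag{KL}\label{KL}
\left\{\begin{aligned}
&v_3\partial_xf+\L f=S,\\
&f(0,v)|_{v_3>0}=(1-\alpha_*)f(0,Rv)+\alpha_*J(f)\,g_w(v)+f_b(v),\qquad \lim_{x\to\infty}f=0 .
\end{aligned}\right.
\end{equation}
Here $Rv=(v_1,v_2,-v_3)$, $f_b$ vanishes for $v_3<0$, and
\[
J(f)=\int_{v_3<0}|v_3|f(0,v)\sqrt\M\,\d v,\qquad g_w=\frac{M_w}{\sqrt\M}\mathbf 1_{v_3>0}.
\]
The Maxwellians of the far field and of the wall are
\[
\M=\frac{\rho}{(2\pi T)^{3/2}}e^{-\frac{|v-\u|^2}{2T}},\qquad
M_w=\frac1{2\pi T_w^2}e^{-\frac{|v-u_w|^2}{2T_w}},\qquad \u_3=u_{w,3}=0 .
\]
With $h=f/\sqrt\M$, $v'=v+[(v_*-v)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$, the collision operator is
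\[
\L f=\sqrt\M\iint_{\R^3\times\mathbb S^2}\big[h(v)+h(v_*)-h(v')-h(v_*')\big]\M(v_*)|v-v_*|^\gamma\tilde b(\theta)\,\d\omega\,\d v_*=\nu f-Kf .
\]
The angle between $\omega$ and $v_*-v$ is $\theta$, and $0\le\tilde b(\theta)\le\tilde b_0|\cos\theta|$, $\int\tilde b\,\d\omega=1$.

We take the following classical facts as known \cite{Grad,Caf,CIP}. The frequency $\nu=|\cdot|^\gamma*\M$ is comparable to $(1+|v|)^\gamma$. The operator $\L$ is symmetric and commutes with $R$. Its quadratic form is nonnegative and vanishes exactly on
\[
\N=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\M .
\]
Let $\P$ be the $L^2_v$ projection onto $\N$, and $\P^\perp=I-\P$. We always assume $S(x,\cdot)\perp\N$.

Jiang, Luo and Wu \cite[Theorem 1.1]{JLW} state existence, uniqueness, a weighted estimate and four solvability conditions for \eqref{KL}. That theorem is the subject of this paper. No lemma of \cite{JLW} is used, and its nonlinear application is not considered.

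\subsection{Solutions and the far-field condition}\label{Sub:sol}

Write $(f,g)=\int fg\,\d v$. A \emph{solution} is a function such that $(1+x+|v|)^{-N}f\in L^2_{x,v}$ for some $N$, such that $f(\cdot,v)$ is locally absolutely continuous on $[0,\infty)$ for a.e.\ $v$, and such that the equations hold a.e. The far-field condition means that $(v_3\phi,f(x))\to0$ whenever $e^{c|v|^2}\phi\in L^2_v$ for some $c>0$. This class contains every bounded mild solution that tends to zero pointwise. The solutions constructed below are of that kind.

The far-field condition is overdetermined. As in \cite{JLW}, the \emph{vanishing sources set} $\VSS$ consists of the data $(S,f_b)$ for which \eqref{KL} has a solution.

\subsection{Toolbox}

\subsubsection{Notations}
The symbols $\|\cdot\|$ and $\|\cdot\|_\infty$ are the $L^2$ and $L^\infty$ norms in all the variables of a function. Constants in $\lesssim$ and $\sim$ may depend on all the parameters in (PH) below. Put
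\begin{gather*}
\vv=1+|v-\u|,\qquad X=\delta x+l,\qquad p=\tfrac{1-\gamma}{3-\gamma}\in[0,\tfrac23),\\
\beta_\gamma=\max\{0,-\tfrac\gamma2\},\qquad \beta_\gamma'=\max\{0,-\tfrac{1+\gamma}2\},\\
w_{\beta,\vartheta}=(1+|v|)^\beta e^{\vartheta|v-\u|^2},\qquad z_a=\min\{|v_3|,1\}^a .
\end{gather*}
Let $\Upsilon$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The mixed weight of Chen, Liu and Yang \cite{CLY} is
\[
\sigma(x,v)=5X^{1-p}\big(1-\Upsilon(y)\big)+\big(X\vv^{\gamma-1}+3|v-\u|^2\big)\Upsilon(y),\qquad y=X\vv^{\gamma-3}.
\]

\subsubsection{Function spaces}
Let $H=L^2(\nu\,\d v)$ and $H'=L^2(\nu^{-1}\d v)$. For a positive weight $U(x,v)$ we use the Hilbert spaces with norms
\begin{gather*}
\|f\|_{\HH_U}=\|\nu^{\frac12}Uf\|,\qquad \|h\|_{\HH'_U}=\|\nu^{-\frac12}Uh\|,\qquad
\|g\|_{\BB_U}^2=\int_{v_3>0}v_3U(0,v)^2g^2\,\d v,\\
\|f\|^2_{\EE_U}=\|f\|^2_{\HH_U}+\|v_3\partial_xf\|^2_{\HH'_U}.
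\end{gather*}

\subsubsection{Energy functionals}
Let $a_0=0$ and $w_0=w_{\beta,\vartheta}$. For $j=1,\dots,5$ let $w_j=w_{c_j,0}$, where $((3-\gamma)a_j,c_j)$ takes in turn the values
\[
(\tfrac{15}8,0),\quad(\tfrac78,\beta_\gamma+\tfrac12),\quad(\tfrac74,0),\quad(\tfrac34,\beta_\gamma+\tfrac12),\quad(-\tfrac18,2\beta_\gamma+1).
\]
With $\vartheta'=\vartheta+3\hbar$, define
\begin{align*}
\mathscr E(g)={}&\|\sigma_x^{\frac m2}w_{\beta_*,\vartheta}g\|_\infty
+\|\nu^{\frac12}z_{-\alpha}\sigma_x^{\frac m2}w_{\beta_\gamma-\gamma,\vartheta}g\|
+\|\nu^{-\frac12}z_{1-\alpha}\sigma_x^{\frac m2}w_{\beta_\gamma-\gamma,\vartheta}\partial_xg\|\\
&+\sum_{j=0}^5\Big(\|X^{a_j-\frac p2}\P(w_jg)\|+\|X^{a_j}\nu^{\frac12}\P^\perp(w_jg)\|\Big),\\
\|g\|_{\mathfrak N}={}&\|w_{1+\beta_*,\vartheta'}g\|_\infty
+\|\nu^{\frac12}z_{-\alpha}w_{1+\beta_\gamma-\gamma,\vartheta'}g\|
+\|\nu^{-\frac12}z_{1-\alpha}w_{1+\beta_\gamma-\gamma,\vartheta'}g\|\\
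&+\|\P(w_{1+\beta,\vartheta'}g)\|+\|\nu^{\frac12}\P^\perp(w_{1+\beta,\vartheta'}g)\|.
\end{align*}
Up to constants depending on $\delta,\hbar,l$, these are the norms $\mathscr E^\infty$ and $\|\cdot\|_{\mathfrak N}$ of \cite{JLW}. The data space $\mathfrak X$ consists of the pairs with $S(x,\cdot)\perp\N$ and
\begin{equation}\label{Xnorm}
\|(S,f_b)\|_{\mathfrak X}=\mathscr E\big(X^pe^{\hbar\sigma}w_{2\beta_\gamma,0}S\big)+\|w_{\beta'_\gamma,0}f_b\|_{\mathfrak N}<\infty .
\end{equation}

\subsection{Main results}

\textbf{Parameter hypotheses (PH).}
\begin{itemize}
\item $-3<\gamma\le1$, $0\le\alpha_*\le1$, $\rho>0$, $0<T_w<2T$ and $\u_3=u_{w,3}=0$;
\item $m\ge1$, $\beta_*\ge0$, $\beta\ge3(\beta_\gamma+\frac12)$ and $0<\alpha<\min\{\frac12,\frac{3+\gamma}2\}$;
\item $0<\delta<1$, $l\ge128$, and $\hbar>0$, $\vartheta\ge0$ are small in the sense of \eqref{small}.
\end{itemize}
These include the hypotheses of \cite{JLW}.

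\begin{theorem}\label{Thm}
Assume {\rm(PH)}, and let $n$ be the dimension of the space of solutions of \eqref{KL} with $S=0$ and $f_b=0$.
\begin{enumerate}
\item For every $(S,f_b)\in\VSS\cap\mathfrak X$, problem \eqref{KL} has a mild solution with
\begin{equation}\label{Bnd}
\mathscr E(e^{\hbar\sigma}f)\le C\|(S,f_b)\|_{\mathfrak X}.
\end{equation}
\item One has $n\le1$, and $\VSS\cap\mathfrak X$ is a subspace of $\mathfrak X$ of codimension $4+n$.
\item In each of the following cases $n=0$, so that the solution is unique and the codimension is $4$:
\begin{itemize}
\item[(a)] $\alpha_*=0$;
\item[(b)] $\alpha_*$ is arbitrary and
\[
\Theta:=\frac{T^4}{T_w^2(2T-T_w)^2}\exp\frac{|u_w-\u|^2}{2T-T_w}<\frac4{4-\pi};
\]
\item[(c)] the wall $(T_w,u_w)$ is arbitrary, and $\alpha_*$ avoids a finite set depending on it;
\item[(d)] $\alpha_*$ is arbitrary, and the wall avoids a relatively closed null subset of $(0,2T)\times\R^2$ depending on it.
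\end{itemize}
\end{enumerate}
\end{theorem}

The proof uses only the properties (L1) and (L2) of $\L$ listed in Section \ref{Sub:K}. The next result explains why the theorem is stated in this form.

\begin{proposition}\label{Prop}
\leavevmode
\begin{enumerate}
\item Let $\gamma<0$ and $n=0$. Then \eqref{Bnd} fails, even for $f_b=0$, if the exponent $2\beta_\gamma$ in \eqref{Xnorm} is replaced by any smaller number.
\item Let $\alpha_*=1$ and $u_w=\u$, and let $T_w$ be close enough to $2T$. Some finite-rank perturbation of $\L$ satisfies {\rm(L1)} and {\rm(L2)} and has $n=1$.
\end{enumerate}
\end{proposition}

\begin{remark}[The norm of the data]
For $0\le\gamma\le1$ we have $\beta_\gamma=\beta'_\gamma=0$, so $\mathfrak X$ and \eqref{Bnd} are those of \cite{JLW}. For $\gamma<0$ the estimate is stated there without the factors $w_{2\beta_\gamma,0}$ and $w_{\beta'_\gamma,0}$, and Proposition \ref{Prop}(1) shows that it is then false. The second factor is present only for $\gamma<-1$. It makes the weighted energy flux of $f_b$ finite; we do not claim that it is optimal.
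\end{remark}

\begin{remark}[What is not proved]
Theorem 1.1 of \cite{JLW} asserts that $n=0$ for all parameters. We do not prove this, and we do not know whether the exceptional sets in (c) and (d) are empty for the Boltzmann operator.

The argument in \cite{JLW} does not settle the question. It closes the boundary energy estimate with the third interpolation inequality of its Section 1.6, Part (III.3), used in item (ix) of the proof of its Lemma 3.5. At $x=0$ the left side of that inequality is $l^{(483-108\gamma)/(72(3-\gamma))}$, while the right side is $O(l^{(351-40\gamma)/(72(3-\gamma))})$. It therefore fails for large $l$.
\end{remark}

\begin{remark}[The range in (b)]
The dissipative wall $T_w=T$, $u_w=\u$ has $\Theta=1$. For $u_w=\u$, case (b) covers $0.27\le T_w/T\le1.73$, for every kernel and every $\alpha_*$.
\end{remark}

\begin{remark}[Exponential decay]
By Lemma \ref{Lmm-W}, the bound \eqref{Bnd} gives $|f|\lesssim\exp(-cx^{2/(3-\gamma)}-c|v|^2)\|(S,f_b)\|_{\mathfrak X}$ for some $c>0$.
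\end{remark}

\subsection{Methodology}

\textbf{(I) Damping of order one.} We add to $\L$ a fixed operator of rank eight that makes it coercive. The damping does not depend on $x$ or on the weights. Removing it leads to scalar equations $\Delta'+\lambda\Delta=0$, and reflection symmetry shows that exactly four of the eight $\lambda$ are positive.

\textbf{(II) Weights as perturbations.} Every weight we need is equivalent to one whose logarithm varies slowly. Conjugation by such a weight changes the damped operator by little. One energy identity on the half-line then gives all the weighted $L^2$ bounds.

\textbf{(III) Diffuse reflection as one unknown.} We treat $t=\alpha_*J(f)$ as a free parameter. The remaining boundary condition is dissipative, and \eqref{KL} becomes five linear equations for $t$. No nondissipative boundary energy has to be estimated.

\subsection{Historical remarks}

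For hard spheres the half-space problem was solved in \cite{BCN,CGS,GPS}. The $L^\infty$ theory for specular and diffuse walls is in \cite{HJW,HW}. Soft potentials were treated with algebraic decay in \cite{GP,OW}. The weight $\sigma$ comes from \cite{CLY} and is used for incoming data in \cite{JLWY}. The abstract theory of Bernhoff \cite{Ber} assumes a dissipative wall and coercivity with the weight $1+|v_3|$.

The method closest to ours is that of Li, Lu and Sun \cite{LLS1,LLS2}, who work in unweighted $L^2$ spaces with $\gamma\ge0$ and dissipative walls. Our damping operator is theirs, up to normalization. Adding and removing a damping term goes back to Ukai, Yang and Yu \cite{UYY} and Golse \cite{Gol}, and the moments involved already appear in \cite{BCN}. Step (II) is the conjugation idea of Combes and Thomas \cite{CT}. The kernel bound follows Grad's computation \cite{Grad}; see also \cite{Caf,SG}. The passage from $L^2$ to $L^\infty$ is in the spirit of \cite{Guo}, and a one-dimensional trace bound serves the same purpose in \cite{JLW}. Chang and Zhong \cite{CZ} reduce diffuse reflection to equations for the mass flux in a channel.

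\subsection{Organization of the paper}

Section \ref{Sec:Pre} states the preliminary lemmas. Sections \ref{Sec:L2} and \ref{Sec:Linf} contain the $L^2$ and $L^\infty$ theories. Theorem \ref{Thm} is proved in Section \ref{Sec:Thm} and Proposition \ref{Prop} in Section \ref{Sec:Prop}. Section \ref{Sec:Lem} supplies the postponed proofs.

\section{Preliminaries}\label{Sec:Pre}

After a tangential translation of $v$ we may assume $\u=0$. The polynomial factor of $w_{\beta,\vartheta}$ remains comparable to $\vv^\beta$, which is all we use.

\subsection{Properties of the weights}

A weight $U=\exp\varphi(x,|v|^2)$, with $\varphi(x,r)$ locally Lipschitz, is \emph{$\eps$-admissible} if
\[
|\partial_r\varphi|\le\eps,\qquad|\partial_x\varphi|\le\eps\vv^{\gamma-1}.
\]
Sums of $\eps$-admissible weights are $\eps$-admissible, and the constants add under products. \emph{Admissible} means $\eps_0$-admissible, where $\eps_0>0$ depends only on $\L$ and is decreased finitely many times below. In particular, admissible weights satisfy
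\begin{equation}\label{adm}
|v_3\partial_x\log U|\le\tfrac12\nu,\qquad e^{-\eps_0|v|^2}\le U(x,v)/U(x,0)\le e^{\eps_0|v|^2}.
\end{equation}

\begin{lemma}\label{Lmm-W}
\leavevmode
\begin{enumerate}
\item One has $\sigma\sim X^{1-p}+|v|^2$, $\sigma_x\sim(x+\vv^{3-\gamma})^{-p}$ and $\sigma(x,0)=5X^{1-p}$. The function $\sigma(0,v)-3|v|^2$ is bounded.
\item The weight $e^{\hbar\sigma}$ is $C_0\hbar$-admissible, with $C_0$ depending only on $\gamma$ and $\Upsilon$.
\item For $a\in\R$, $q\ge1-\gamma$ and every $\eps>0$, both $\vv^a$ and $(x+\vv^q)^a$ are comparable to $\eps$-admissible weights.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{Sub:pfW}. The smallness required in (PH) is
\begin{equation}\label{small}
\vartheta+C_0\hbar<\eps_0,\qquad\vartheta+3\hbar<\tfrac1{2T_w}-\tfrac1{4T}.
\end{equation}
The second condition gives $(0,g_w)\in\mathfrak X$. The first allows us to fix admissible weights
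\[
W\sim e^{\hbar\sigma}\sum_{j=0}^5X^{a_j}w_j,\qquad
W_\infty\sim e^{\hbar\sigma}\sigma_x^{\frac m2}w_{\beta_*,\vartheta},\qquad
W_c\sim e^{\hbar\sigma}\sigma_x^{\frac m2}w_{\beta_\gamma-\gamma,\vartheta}.
\]
Only $W$ needs comment. The terms $j=3,4,5$ are dominated by the terms $j=1,2,0$ respectively. For $j=1,2$ we have $a_j>0$ and $(1-\gamma)a_j+c_j\le\beta$, so replacing $X$ by $x+\vv^{1-\gamma}$ gives a comparable sum. We record that
\begin{equation}\label{comp}
1+W_c\lesssim W,\qquad W_\infty(x,0)\lesssim W(x,0)\sim\Omega(x):=X^{a_1}e^{5\hbar X^{1-p}} .
\end{equation}

\subsection{Properties of the operator $K$}\label{Sub:K}

Let $s=\max\{2,-\gamma\}$, so that $2\alpha+s<3$. For $v\ne v'$ put $\omega=(v'-v)/|v'-v|$ and $Q=(v\cdot\omega)^2+(v'\cdot\omega)^2$. We use two properties of $\L=\nu-K$.
\begin{itemize}
\item[(L1)] $K$ has a symmetric kernel with $|k(v,v')|\le C\vv^{\gamma-1}|v-v'|^{-s}e^{-c_0Q}$ for some $c_0>0$.
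\item[(L2)] $\L$ commutes with $R$, and $(\L f,f)\ge0$ on $H$, with equality exactly on $\N$.
\end{itemize}
Property (L2) was recalled in the introduction. Let $K_N$ be obtained by restricting $k$ to the set
\[
G_N=\{|v|\le N,\ N^{-1}\le|v-v'|\le N,\ |v_3'|\ge N^{-1}\}.
\]

\begin{lemma}\label{Lmm-K}
Property {\rm(L1)} holds. It implies the following, uniformly in $x$, for every $\eps$-admissible $U$ with $\eps\le\eps_0$.
\begin{enumerate}
\item $\|\nu^{-\frac12}z_{-\alpha}UKf\|_{L^2_v}\lesssim\|\nu^{\frac12}Uf\|_{L^2_v}$ and $\|\nu^{-1}UKf\|_{L^\infty_v}\lesssim\|Uf\|_{L^\infty_v}$. The same holds with $|k|$ in place of $k$.
\item Without the factor $z_{-\alpha}$, these bounds hold for $K-K_N$ with constants that tend to $0$ as $N\to\infty$. In particular $K:H\to H'$ is compact.
\item $\|UKU^{-1}-K\|_{H\to H'}\le C\eps$, with $C$ depending only on $\L$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{Sub:pfK}.

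\subsection{The transport operator}

Let $U$ be admissible. By \eqref{adm}, multiplication by $U$ is an isomorphism from $\EE_U$ onto $\EE_1$. Integrating $|v_3|\partial_x(Uf)^2$ over $(x,\infty)\times\R^3$ gives the trace bound
\begin{equation}\label{trace}
\sup_{x\ge0}\int|v_3|U^2f^2\,\d v\lesssim\|f\|_{\EE_U}^2 .
\end{equation}
For $v_3>0$ put $\B f=f(0,v)-(1-\alpha_*)f(0,Rv)$. Define $f=\G(h,g)$ by
\[
f(x,v)=\begin{cases}
\displaystyle\int_x^\infty e^{-\nu(y-x)/|v_3|}\frac{h(y,v)}{|v_3|}\,\d y,&v_3<0,\\[3mm]
\displaystyle e^{-\nu x/v_3}\big[(1-\alpha_*)f(0,Rv)+g(v)\big]+\int_0^xe^{-\nu(x-y)/v_3}\frac{h(y,v)}{v_3}\,\d y,&v_3>0 .
\end{cases}
\]

\begin{lemma}\label{Lmm-G}
Write $[f]_r(v)=\|Uf(\cdot,v)\|_{L^r_x}+\|Uf(\cdot,Rv)\|_{L^r_x}$. For $r\in\{2,\infty\}$ and $v_3>0$,
\begin{equation}\label{Gbnd}
[\G(h,g)]_r\lesssim\nu^{-1}[h]_r+(v_3/\nu)^{1/r}\,U(0,v)|g(v)| .
\end{equation}
If $(h,g)\in\HH_U'\times\BB_U$, then $\G(h,g)$ is the unique $f\in\EE_U$ with $v_3\partial_xf+\nu f=h$ and $\B f=g$.
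\end{lemma}

\begin{proof}
By \eqref{adm}, $U(x,v)\le U(y,v)e^{\nu|x-y|/(2|v_3|)}$, so the weight at most halves the decay rate of each exponential. Young's inequality bounds the two integrals. H\"older's inequality gives $U(0,v)|f(0,Rv)|\lesssim v_3^{-1}(v_3/\nu)^{1-1/r}[h]_r$. Together these prove \eqref{Gbnd}, and the case $r=2$ gives $f\in\EE_U$. Uniqueness holds because $Ue^{\nu x/|v_3|}\notin L^2_x$.
\end{proof}

\subsection{Properties of the damping operator}

Let
\[
V=\{\phi\in H:\ \L\phi\in v_3\N\}\supset\N .
\]
This space is invariant under $R$. Choose a basis $(\phi_k)$ of $V$ whose elements are even or odd in $v_3$, and put
\[
\A f=\L f+\sum_k(v_3\phi_k,f)\,v_3\phi_k .
\]

\begin{lemma}\label{Lmm-A}
\leavevmode
\begin{enumerate}
\item $\dim V=8$, and $e^{3\eps_0|v|^2}\phi\in L^2_v$ for all $\phi\in V$.
\item For admissible $U$, the operators $\A_U(x)=U\A U^{-1}-v_3\partial_x\log U$ are bounded from $H$ to $H'$ and satisfy $(\A_Uu,u)\ge c\|u\|_H^2$ for some $c>0$, uniformly in $x$.
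\item $V$ has a basis $e_1,\dots,e_8$ with $\A e_j=\lambda_jv_3e_j$ and $(v_3e_i,e_j)=\lambda_j^{-1}\delta_{ij}$. Here $\lambda_j>0$ for $j\le4$ and $\lambda_j<0$ for $j\ge5$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{Sub:pfA}.

\section{Weighted $L^2_{x,v}$ theory without diffuse reflection}\label{Sec:L2}

\subsection{The damped problem}

\begin{lemma}\label{Lmm-T}
For admissible $U$ and $0\le\alpha_*\le1$, the map $\T f=(v_3\partial_xf+\A f,\B f)$ is an isomorphism from $\EE_U$ onto $\HH_U'\times\BB_U$.
\end{lemma}

\begin{proof}
Since $U$ is even in $v_3$, the substitution $u=Uf$ turns $\T$ into the member $\tau=1$ of the family
\[
\T_\tau u=\big(v_3\partial_xu+(1-\tau)\nu u+\tau\A_Uu,\ \B u\big),\qquad\T_\tau:\EE_1\to\HH_1'\times\BB_1,\quad0\le\tau\le1 .
\]
Let $\T_\tau u=(h,g)$. For $v_3>0$ write $u_+=u(0,v)$ and $u_-=u(0,Rv)$, so that $u_+=(1-\alpha_*)u_-+g$. Multiply the equation by $u$ and use Lemma \ref{Lmm-A}(2):
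\begin{align*}
c\|u\|_{\HH_1}^2&\le\|h\|_{\HH_1'}\|u\|_{\HH_1}+\tfrac12\big(\|u_+\|_{\BB_1}^2-\|u_-\|_{\BB_1}^2\big)\\
&\le\|h\|_{\HH_1'}\|u\|_{\HH_1}+\|g\|_{\BB_1}\|u_-\|_{\BB_1}+\tfrac12\|g\|_{\BB_1}^2 .
\end{align*}
By \eqref{trace} and the equation, $\|u_-\|_{\BB_1}\lesssim\|u\|_{\EE_1}\lesssim\|u\|_{\HH_1}+\|h\|_{\HH_1'}$. Hence $\|u\|_{\EE_1}\lesssim\|h\|_{\HH_1'}+\|g\|_{\BB_1}$, uniformly in $\tau$.

The map $\T_0$ is invertible by Lemma \ref{Lmm-G}. Because of the uniform bound, Neumann series carry invertibility from $\tau=0$ to $\tau=1$ in steps of fixed length.
\end{proof}

\subsection{Removing the damping}

Let $\mathbb D$ be the space of pairs $(S,g)$ with $S(x,\cdot)\perp\N$ and
\[
\|(S,g)\|_{\mathbb D}=\|X^pS\|_{\HH'_W}+\|g\|_{\BB_W}<\infty .
\]
For $\phi\in V$ put $\mu_\phi(x)=-\int_x^\infty(\phi,S(y))\,\d y$. We first check that
\begin{equation}\label{mu}
|\mu_\phi(0)|+\|\Omega\mu_\phi\|+\|\mu_\phi\,v_3\phi\|_{\HH_W'}\lesssim\|X^pS\|_{\HH_W'} .
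\end{equation}
By \eqref{adm}, \eqref{comp} and Lemma \ref{Lmm-A}(1),
\[
\Omega\,|(\phi,S)|\lesssim\|WS\|_{H'},\qquad\|Wv_3\phi\|_{H'}\lesssim\Omega .
\]
As $1/\Omega\in L^2$, it remains to prove Hardy's inequality $\|\Omega F\|\lesssim\|X^p\Omega q\|$ for $F(x)=\int_x^\infty q$ and $q\ge0$. By monotone convergence we may take $q$ of compact support. Since $(X^p\Omega^2)'\ge10\hbar\delta(1-p)\Omega^2$,
\[
\|\Omega F\|^2\lesssim\int_0^\infty(X^p\Omega^2)'F^2\,\d x\le2\int_0^\infty X^p\Omega^2Fq\,\d x\le2\|\Omega F\|\,\|X^p\Omega q\| .
\]
This proves \eqref{mu}. We may therefore define bounded linear maps $\Sol:\mathbb D\to\EE_W$ and $\Phi:\mathbb D\to\R^4$ by
\[
\Sol(S,g)=\T^{-1}\Big(S+\sum_k\mu_{\phi_k}v_3\phi_k,\ g\Big),\qquad
\Phi_j(S,g)=\big(v_3e_j,\Sol(S,g)|_{x=0}\big)-\mu_{e_j}(0),\quad j\le4 .
\]

\begin{lemma}\label{Lmm-Phi}
Let $(S,g)\in\mathbb D$. The problem
\begin{equation}\label{P0}
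v_3\partial_xf+\L f=S,\qquad\B f=g,\qquad\lim_{x\to\infty}f=0
\end{equation}
has a solution if and only if $\Phi(S,g)=0$. In that case $\Sol(S,g)$ is the only solution. Moreover, $\Phi(0,\cdot)$ maps $C_c^\infty(\{v_3>0\})$ onto $\R^4$.
\end{lemma}

\begin{proof}
Let $f\in\EE_U$ for an admissible $U$, and put $\Delta_\phi=(v_3\phi,f)-\mu_\phi$ for $\phi\in V$. If $\L\phi=v_3\psi$ with $\psi\in\N$, then $\mu_\psi=0$, and the symmetry of $\L$ gives
\begin{equation}\label{mom}
\Delta_\phi'+\Delta_\psi=(\phi,\ v_3\partial_xf+\L f-S).
\end{equation}
The integrals converge absolutely by Lemmas \ref{Lmm-K}(1) and \ref{Lmm-A}(1).

\textbf{Step 1. Necessity and uniqueness.} Let $f$ solve \eqref{P0} in the sense of Section \ref{Sub:sol}. Then $f\in\HH_U$ for an admissible weight $U\sim(x+\vv^{3-\gamma})^{-N-1}$. The differential equation and Lemma \ref{Lmm-K}(1) give $f\in\EE_U$.

Every $\Delta_\phi$ tends to $0$ at infinity. For $\phi\in\N$, \eqref{mom} gives $\Delta_\phi'=0$, so $\Delta_\phi=0$. A second use of \eqref{mom} gives $\Delta_\phi=0$ for all $\phi\in V$. Thus $\T f=\T\Sol(S,g)$. Since $\EE_W\subset\EE_U$, Lemma \ref{Lmm-T} yields $f=\Sol(S,g)$, and then $\Phi_j=\Delta_{e_j}(0)=0$.

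\textbf{Step 2. Sufficiency.} The function $f=\Sol(S,g)$ satisfies
\[
v_3\partial_xf+\L f-S=-\sum_k\Delta_{\phi_k}v_3\phi_k .
\]
If $\L e_j=v_3\psi$, the relation $\A e_j=\lambda_jv_3e_j$ reads $\psi+\sum_k(v_3\phi_k,e_j)\phi_k=\lambda_je_j$. Hence \eqref{mom} becomes
\[
\Delta_{e_j}'+\lambda_j\Delta_{e_j}=0 .
\]
Each $\Delta_{e_j}$ lies in $L^2(\R_+)$, so it vanishes when $\lambda_j<0$. If $\Phi(S,g)=0$, the other four vanish too, and $f$ solves the undamped equation. The far-field condition follows from \eqref{trace}, because $\inf_vW(x,v)\to\infty$.

\textbf{Step 3. Surjectivity.} For $j\le4$ the function $f_j=e^{-\lambda_jx}e_j$ lies in $\EE_1$ and solves $v_3\partial_xf_j+\A f_j=0$. Also $\B f_j\in\BB_W$. Uniqueness in $\EE_1$ gives $\Sol(0,\B f_j)=f_j$, so $\Phi_i(0,\B f_j)=\lambda_j^{-1}\delta_{ij}$. Thus $\Phi(0,\cdot)$ maps $\BB_W$ onto $\R^4$. The image of the dense subspace $C_c^\infty$ is a dense subspace of $\R^4$, hence all of $\R^4$.
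\end{proof}

\section{Weighted $L^\infty_{x,v}$ estimate and the full energy}\label{Sec:Linf}

Put
\[
|(S,g)|_*=\|X^pS\|_{\HH_W'}+\|\nu^{-1}W_\infty S\|_\infty+\|z_{-\alpha}S\|_{\HH'_{W_c}}
+\|W_\infty(0,\cdot)g\|_\infty+\|\vv^{\frac12}W(0,\cdot)g\| .
\]
This norm dominates that of $\mathbb D$.

\begin{lemma}\label{Lmm-reg}
If $f\in\EE_W$, $v_3\partial_xf+\L f=S$ and $\B f=g$, then $f=\G(Kf+S,g)$ and
\[
\mathscr E(e^{\hbar\sigma}f)\lesssim\|f\|_{\EE_W}+|(S,g)|_* .
\]
\end{lemma}

\begin{proof}
The mild formulation follows from Lemma \ref{Lmm-G}. The sum over $j$ in $\mathscr E(e^{\hbar\sigma}f)$ is $O(\|f\|_{\HH_W})$, because
\begin{equation}\label{split}
\|\P h\|_{L^2_v}+\|\P^\perp h\|_H\sim\|h\|_H .
\end{equation}

\textbf{Step 1. The supremum.} Write $f=\Gamma f+f_0$, where
\[
\Gamma u=\G((K-K_N)u,0),\qquad f_0=\G(K_Nf+S,g).
\]
By Lemmas \ref{Lmm-K}(2) and \ref{Lmm-G}, we can fix $N$ so that $\Gamma$ has norm at most $\frac12$ both in $\HH_W$ and for the norm $\|W_\infty\cdot\|_\infty$. The first fact gives $f=\sum_{i\ge0}\Gamma^if_0$. The second then gives $\|W_\infty f\|_\infty\le2\|W_\infty f_0\|_\infty$.

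The kernel of $K_N$ is bounded and is supported where $|v|,|v'|\le2N$ and $|v_3'|\ge1/N$. By \eqref{adm}, \eqref{comp} and \eqref{trace},
\[
\nu^{-1}W_\infty|K_Nf|\le C_N\Big(\int|v_3'|\,(Wf)^2(x,v')\,\d v'\Big)^{\frac12}\lesssim\|f\|_{\EE_W}.
\]
Now \eqref{Gbnd} with $r=\infty$ gives $\|W_\infty f_0\|_\infty\lesssim\|f\|_{\EE_W}+|(S,g)|_*$.

\textbf{Step 2. The terms with $z_{-\alpha}$ and $z_{1-\alpha}$.} Use \eqref{Gbnd} with $r=2$ and $U=W_c$, multiply by $\nu^{1/2}z_{-\alpha}$, and take the $L^2_v$ norm. Since $v_3^{1/2}z_{-\alpha}\le\vv^{1/2}$ and $W_c\lesssim W$,
\[
\|z_{-\alpha}f\|_{\HH_{W_c}}\lesssim\|z_{-\alpha}Kf\|_{\HH'_{W_c}}+|(S,g)|_*\lesssim\|f\|_{\HH_W}+|(S,g)|_*,
\]
by Lemma \ref{Lmm-K}(1). Finally, $z_1\le|v_3|$ and $|v_3|\sigma_x\lesssim\nu$, so the equation gives
\[
z_1|\partial_x(e^{\hbar\sigma}f)|\lesssim e^{\hbar\sigma}\big(\nu|f|+|Kf|+|S|\big).
\]
The derivative term of $\mathscr E$ therefore obeys the same bound.
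\end{proof}

\begin{lemma}\label{Lmm-data}
One has $|(S,g)|_*\lesssim\|(S,g)\|_{\mathfrak X}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lmm-W}(1), $W_\infty(0,v)\lesssim w_{\beta_*,\vartheta'}$ and $W(0,v)\lesssim w_{\beta,\vartheta'}$. Together with $\vv^{1/2}\lesssim\nu^{1/2}\vv^{1+\beta'_\gamma}$ and \eqref{split}, this bounds the terms with $g$.

Since $\nu^{-1}\lesssim w_{2\beta_\gamma,0}$, the second and third terms of $|\cdot|_*$ are bounded by the first two terms of $\mathscr E(X^pe^{\hbar\sigma}w_{2\beta_\gamma,0}S)$. For the first term of $|\cdot|_*$ it suffices, by \eqref{split}, to show that
\[
\|\P h\|_{L^2_v}\lesssim\|\P^\perp h\|_H\quad\text{for }h=US(x,\cdot),\quad U=w_j\,w_{2\beta_\gamma,0}\,e^{\hbar\sigma(x,v)-\hbar\sigma(x,0)},
\]
uniformly in $x$. Let $\psi=\P h$. Then
\[
0=(S,\psi)=(U^{-1}\psi,\psi)+(U^{-1}\psi,\P^\perp h).
\]
We have $e^{-\eps_0|v|^2}\lesssim U^{-1}\lesssim e^{\eps_0|v|^2}$, and all norms on $\N$ are equivalent. Hence $\|\psi\|_{L^2_v}^2\lesssim\|\psi\|_{L^2_v}\|\P^\perp h\|_H$.
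\end{proof}

\section{The problem (KL): Proof of Theorem \ref{Thm}}\label{Sec:Thm}

\subsection{Existence and codimension}

Define a bounded linear map $\Psi:\mathfrak X\times\R\to\R^5$ and a vector $\mathbf d\in\R^5$ by
\[
\Psi(S,f_b,t)=\Big(\Phi(S,f_b+tg_w),\ t-\alpha_*J\big(\Sol(S,f_b+tg_w)\big)\Big),\qquad\mathbf d=\Psi(0,0,1).
\]
A function $f$ solves \eqref{KL} if and only if it solves \eqref{P0} with $g=f_b+tg_w$ and $t=\alpha_*J(f)$. By Lemma \ref{Lmm-Phi}, the map $t\mapsto\Sol(S,f_b+tg_w)$ is therefore a bijection from the solutions of
\begin{equation}\label{red}
\Psi(S,f_b,0)+t\,\mathbf d=0
\end{equation}
onto the solutions of \eqref{KL}. In particular, $n=0$ if $\mathbf d\ne0$, and $n=1$ if $\mathbf d=0$.

Let $(S,f_b)\in\VSS\cap\mathfrak X$. If $\mathbf d\ne0$, then $|t|=|\Psi(S,f_b,0)|/|\mathbf d|$. If $\mathbf d=0$, we take $t=0$. In both cases $|t|\lesssim\|(S,f_b)\|_{\mathfrak X}$. The boundedness of $\Sol$ and Lemmas \ref{Lmm-reg} and \ref{Lmm-data} now give \eqref{Bnd}. This proves (1).

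The map $\Psi$ is onto. Indeed, given $(\xi,\xi_5)\in\R^4\times\R$, choose $g\in C_c^\infty(\{v_3>0\})$ with $\Phi(0,g)=\xi$. For $t=\xi_5+\alpha_*J(\Sol(0,g))$ we get $\Psi(0,g-tg_w,t)=(\xi,\xi_5)$. Consequently $\Psi(\cdot,\cdot,0)$ induces a surjection from $\mathfrak X$ onto $\R^5/\R\mathbf d$. This quotient has dimension $4+n$, and by \eqref{red} the kernel is $\VSS\cap\mathfrak X$. This proves (2).

\subsection{Uniqueness}

\emph{Case (a).} If $\alpha_*=0$, the last component of $\mathbf d$ is $1$.

\emph{Case (b).} Suppose $n=1$. A nonzero solution $f\in\EE_W$ with zero data has $t=\alpha_*J(f)\ne0$. So $\alpha_*>0$, and we may normalize $J(f)=1$. With $f_\pm$ as in Lemma \ref{Lmm-T}, the energy identity and (L2) give
\[
\|f_-\|_{\BB_1}\le\|f_+\|_{\BB_1}\le(1-\alpha_*)\|f_-\|_{\BB_1}+\alpha_*\|g_w\|_{\BB_1}.
\]
Hence $\|f_\pm\|_{\BB_1}\le\|g_w\|_{\BB_1}$. Put $F=\frac12(f_++f_-)$. The fluxes of mass and normal momentum vanish by Step 1 of Lemma \ref{Lmm-Phi}, so
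\[
(F,\sqrt\M)_{\BB_1}=1,\qquad(F,v_3\sqrt\M)_{\BB_1}=0 .
\]
For every $a\in\R$ the Cauchy--Schwarz inequality yields
\[
1\le\|g_w\|_{\BB_1}^2\,\|(1-av_3)\sqrt\M\|_{\BB_1}^2
=\|g_w\|_{\BB_1}^2\|\sqrt\M\|_{\BB_1}^2\big(1-a\sqrt{2\pi T}+2Ta^2\big).
\]
The minimum of the last bracket is $1-\pi/4$. Gaussian integration gives $\|g_w\|_{\BB_1}^2\|\sqrt\M\|_{\BB_1}^2=\Theta$. Thus $n=1$ forces $\Theta\ge4/(4-\pi)$.

\emph{Cases (c) and (d).} By uniqueness in $\EE_1$, we may compute $\Sol(0,g_w)=\T^{-1}(0,g_w)$ in $\EE_1$. So $\mathbf d$ does not depend on the weights. The operator $\T$ is affine in $\alpha_*$ and invertible for $\alpha_*\in[0,1]$, so its inverse is analytic in $\alpha_*$ on an open interval containing $[0,1]$. The map $(T_w,u_w)\mapsto g_w\in\BB_1$ is real analytic on $(0,2T)\times\R^2$. Hence $\mathbf d$ is real analytic in $(\alpha_*,T_w,u_w)$.

For a fixed wall, $\mathbf d\ne0$ at $\alpha_*=0$ by (a), so $\mathbf d$ has finitely many zeros in $[0,1]$. For fixed $\alpha_*$, $\mathbf d\neq0$ at the wall $(T,\u)$ by (b), so its zero set is relatively closed and has measure zero. This completes the proof of Theorem \ref{Thm}. \qed

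\section{Two counterexamples: Proof of Proposition \ref{Prop}}\label{Sec:Prop}

\subsection{The weight on the source}

Replace $2\beta_\gamma=-\gamma$ by $\tau<-\gamma$. Fix $0\ne\chi\in C_c^\infty(1,2)$ and let $v_N=(N,0,0)$. For $0<r<1$ choose $h$ supported in $\{|v-v_N|\le r\}$ with $\|h\|_\infty=1$ and $v_3h\perp\N$; this imposes only five linear conditions. Then $f=\chi(x)h(v)$ is the unique solution of \eqref{KL} with
\[
f_b=0,\qquad S=\chi'v_3h+\chi\nu h-\chi Kh\perp\N .
\]

Keep $N$ fixed and let $r\to0$. We have $|v_3h|\le r$ and $\|z_{-\alpha}h\|\to0$. By (L1) and $Q\ge\frac12|v-v'|^2$, we also have $|Kh|\le C_Nr^{3-s}e^{-c_0|v|^2/4}$. This Gaussian absorbs the weights, since $\eps_0\le c_0/8$ (Section \ref{Sub:pfK}). Thus all contributions to the norm of the data tend to zero, except the supremum of the term $\chi\nu h$.

For $1\le x\le2$ we have $W_\infty(x,v)\sim W_\infty(0,v)$ uniformly in $v$. So \eqref{Bnd} would give
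\[
W_\infty(0,v_N)\lesssim N^{\tau+\gamma}\,W_\infty(0,v_N)
\]
with a constant independent of $N$. This is false for large $N$.

\subsection{An operator with an exceptional wall}

Let $\phi=g_w$ on $\{v_3>0\}$. On $\{v_3<0\}$ let $\phi$ be the restriction of the element of $\N$ for which $v_3\phi\perp\N$. It exists because the Gram matrix of $\N$ in $L^2(|v_3|\mathbf 1_{v_3<0}\d v)$ is invertible. As $T_w\uparrow2T$ this element stays bounded, since the moments of $M_w$ do, whereas $\|g_w\|_{\BB_1}\to\infty$. Hence $q=(v_3\phi,\phi)>0$ for $T_w$ near $2T$. Also $J(\phi)=1$, because $v_3\phi\perp\sqrt\M$ and $\int_{v_3>0}v_3M_w\,\d v=1$.

Put $\phi^+=\phi$ and $\phi^-=\phi\circ R$. Then $(v_3\phi^\pm,\phi^\pm)=\pm q$ and $(v_3\phi^+,\phi^-)=0$. Define
\[
\Pi f=f-\frac{(v_3\phi^+,f)}q\phi^++\frac{(v_3\phi^-,f)}q\phi^-,\qquad
\widetilde\L f=\Pi^*\L\Pi f+\frac1q\sum_\pm(v_3\phi^\pm,f)\,v_3\phi^\pm .
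\]
The operator $\widetilde\L$ is symmetric and nonnegative, and it commutes with $R$. Its form vanishes at $f$ exactly when $(v_3\phi^\pm,f)=0$ and $\Pi f\in\N$, that is, when $f\in\N$. So (L2) holds.

The kernel of $\widetilde\L-\L$ is a finite sum of products of the functions $v_3\phi^\pm$ and $\L\phi^\pm$. These are $O(e^{-c|v|^2})$ by Lemma \ref{Lmm-K}(1). As $Q\le|v|^2+|v'|^2$, (L1) holds.

Finally $\Pi\phi=0$, so $\widetilde\L\phi=v_3\phi$. Thus $e^{-x}\phi$ is a nonzero solution of \eqref{KL} for $\widetilde\L$ with $\alpha_*=1$ and zero data. \qed

\section{The weights and the operators $K$, $\A$: Proofs of Lemmas \ref{Lmm-W}, \ref{Lmm-K} and \ref{Lmm-A}}\label{Sec:Lem}

\subsection{Proof of Lemma \ref{Lmm-W}}\label{Sub:pfW}

We have $\sigma=(1-\Upsilon(y))\sigma_1+\Upsilon(y)\sigma_2$, where
\[
\sigma_1=5X^{1-p}=5y^{1-p}\vv^2,\qquad\sigma_2=y\vv^2+3|v|^2 .
\]
For $1\le y\le2$ one has $0\le\sigma_1-\sigma_2\le10\vv^2$. Therefore
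\[
\sigma_x=\delta\vv^{\gamma-1}\Big[5(1-p)y^{-p}(1-\Upsilon)+\Upsilon-\Upsilon'\,\frac{\sigma_1-\sigma_2}{\vv^2}\Big],
\]
and the bracket is a sum of nonnegative terms, comparable to $(1+y)^{-p}$. This gives $\sigma_x\sim(X+\vv^{3-\gamma})^{-p}$ and $0<\sigma_x\le C_0\vv^{\gamma-1}$.

For $y\ge2$, $\sigma=\sigma_1\ge5\vv^2$ does not depend on $v$. For $y\le2$, we have $\vv^{3-\gamma}\ge l/2\ge64$, hence $|v|\ge1$. In this region $\sigma\sim|v|^2\gtrsim X^{1-p}$ and $|\partial\sigma/\partial|v||\le C_0|v|$. For $x=0$ and large $|v|$, $\sigma=l\vv^{\gamma-1}+3|v|^2$. This proves (1) and (2).

For (3), let $\Lambda\ge1$. The weights $\Lambda+|v|^2$ and $x+\Lambda(\Lambda+|v|^2)^{q/2}$ are $O(1/\Lambda)$-admissible. They are comparable to $\vv^2$ and $x+\vv^q$ respectively. Take powers and let $\Lambda$ be large. \qed

\subsection{Proof of Lemma \ref{Lmm-K}}\label{Sub:pfK}

Put $\eta=v'-v$ and $\zeta=v-(v\cdot\omega)\omega$. Then
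\begin{equation}\label{Q}
|\eta|^2\le2Q,\qquad\big||v|^2-|v'|^2\big|\le Q,\qquad|v|^2+|v'|^2=Q+2|\zeta|^2 .
\end{equation}

\textbf{Step 1. The bound (L1).} The term $h(v_*)$ in $\L$ has the kernel $C|\eta|^\gamma e^{-Q/4T-|\zeta|^2/2T}$.

In the term $h(v_*')$, turn $\omega$ through a right angle in the plane of $\omega$ and $v_*-v$. This exchanges $v'$ and $v_*'$ and replaces $\tilde b(\theta)$ by $\tilde b(\frac\pi2-\theta)|\cot\theta|\le\tilde b_0|\cos\theta|$. So it suffices to treat the term $h(v')$.

Use Grad's variables \cite{Grad}: $v_*'=v+\xi$ with $\xi\perp\eta$, $v_*=v+\eta+\xi$, and $\d\omega\,\d v_*=2|\eta|^{-2}\d\xi\,\d\eta$. Since $|v_*|^2+|v_*'|^2=Q+2|\xi+\zeta|^2$, the kernel of this term is at most
\[
\frac C{|\eta|}\,e^{-Q/4T}\int_{\xi\perp\eta}(|\eta|^2+|\xi|^2)^{\frac{\gamma-1}2}e^{-|\xi+\zeta|^2/2T}\,\d\xi .
\]
The region $|\xi|\ge1$ contributes $O(\langle\zeta\rangle^{\gamma-1})$ to the integral, since $\langle\zeta\rangle\le\langle\xi\rangle\langle\xi+\zeta\rangle$. The region $|\xi|\le1$ contributes $O(\langle\zeta\rangle^{\gamma-1}(1+|\eta|^{1-s}))$, since $1-\gamma\le1+s$ and $s>1$. Moreover $\langle\zeta\rangle^{\gamma-1}\le\vv^{\gamma-1}(1+\sqrt Q)^{1-\gamma}$. Nonnegative powers of $|\eta|$ and $Q$ are absorbed by half of the exponential. Hence (L1) holds with $c_0=1/(8T)$.

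\textbf{Step 2. A convolution majorant.} Take $\eps_0\le c_0/8$ and let $\kappa(\eta)=|\eta|^{-s}e^{-c_0|\eta|^2/4}$, which is integrable. By \eqref{Q}, the ratio $\varrho=U(x,v)/U(x,v')$ satisfies $\varrho\le e^{\eps Q}$ and $|\varrho-1|\le\eps Qe^{\eps Q}$. Since $\nu(v)\le C\nu(v')\langle\eta\rangle^{|\gamma|}$, (L1) gives
\begin{equation}\label{maj}
\big(\varrho+\eps^{-1}|\varrho-1|\big)\,|k(v,v')|\le C\vv^{-1}\min\{\nu(v),\nu(v')\}\,\kappa(v-v').
\end{equation}
Young's inequality gives (3) and the second bound in (1).

For the first bound in (1), the Cauchy--Schwarz inequality gives
\[
\nu^{-1}|UKf|^2\lesssim\kappa*(\nu U^2f^2).
\]
So it suffices that $z_{-2\alpha}*\kappa$ be bounded. Choose $s'>s$ with $2\alpha+s'<3$. The integral of $\kappa$ over the plane $\eta_3=t$ is $O(|t|^{2-s'})$. By H\"older's inequality, $\int_{-1}^1|t|^{-2\alpha}|t-a|^{2-s'}\d t$ is bounded uniformly in $a$. This proves (1).

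Since $\kappa\in L^1$,
\[
\sup_v\ \vv^{-1}\int\mathbf 1_{(v,v')\notin G_N}\,\kappa(v-v')\,\d v'\longrightarrow0\qquad(N\to\infty).
\]
With \eqref{maj}, this gives the $L^\infty$ statement of (2), and Schur's test gives the $L^2$ statement. Each $K_N$ is Hilbert--Schmidt, so $K$ is compact. \qed

\subsection{Proof of Lemma \ref{Lmm-A}}\label{Sub:pfA}

We begin with an observation that is used twice. Let $Df=\sum_k(\ell_k,f)\ell_k$ be a finite sum with $e^{c|v|^2}\ell_k\in L^2_v$ for some $c>0$. Suppose that no nonzero element of $\N$ is orthogonal to all the $\ell_k$. Then, for all small $\eps$ and all $\eps$-admissible $U$,
\begin{equation}\label{coer}
U(\L+D)U^{-1}-v_3\partial_x\log U:H\to H'\quad\text{is uniformly bounded and coercive.}
\end{equation}
Indeed, $\nu^{-1/2}(\L+D)\nu^{-1/2}$ is a symmetric compact perturbation of the identity. Its form is strictly positive by (L2), so it is coercive. Conjugation by $U$ changes $\L$ by $O(\eps)$, by Lemma \ref{Lmm-K}(3). It changes $D$ by $O(\eps)$ in the Hilbert--Schmidt norm, because
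\[
|\varrho-1|\le\eps(|v|^2+|v'|^2)\,e^{\eps(|v|^2+|v'|^2)}.
\]
Finally $|v_3\partial_x\log U|\le C\eps\nu$. This proves \eqref{coer}.

\emph{Proof of (1).} If $\L\phi=v_3\psi$, then $v_3\psi\perp\N$. For $\psi=(a+b\cdot v+c|v|^2)\sqrt\M$ this means $b_3=0$ and $a+5Tc=0$, which leaves three dimensions.

For such a $\psi$, apply \eqref{coer} with $D=\P$ and $U=e^{\eps_1|v|^2}$, where $\eps_1>0$ is small. The Lax--Milgram theorem gives a solution of $(\L+\P)\phi=v_3\psi$ with $e^{\eps_1|v|^2}\phi\in H$. Testing against $\N$ shows $\P\phi=0$, so $\L\phi=v_3\psi$. Hence $\dim V=5+3$. The decay statement holds once $\eps_0\le\eps_1/4$.

\emph{Proof of (2).} We apply \eqref{coer} with $\ell_k=v_3\phi_k$. To check its hypothesis, let $\psi\in\N$ satisfy $v_3\psi\perp V$. Then $v_3\psi=\L\phi$ for some $\phi\in V$, by the proof of (1). So $(\L\phi,\phi)=(v_3\psi,\phi)=0$. Hence $\phi\in\N$ and $\psi=0$.

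\emph{Proof of (3).} Since $\A V\subset v_3V$, the relation $\A\phi=v_3\mathsf A\phi$ defines a linear map $\mathsf A:V\to V$. It is invertible by (2). Its inverse is symmetric for the inner product $(\A\cdot,\cdot)$, because $(\A\mathsf A^{-1}\phi,\phi')=(v_3\phi,\phi')$. Let $(e_j)$ be an orthonormal eigenbasis, with $\mathsf Ae_j=\lambda_je_j$. Then $(v_3e_i,e_j)=\lambda_j^{-1}\delta_{ij}$.

The operator $\A$ commutes with $R$, by the parity of the $\phi_k$, so $\mathsf A$ anticommutes with $R$. Thus $R$ exchanges the eigenspaces for $\lambda$ and $-\lambda$, and exactly four of the eight eigenvalues are positive. \qed

\end{document}
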